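\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)},labelsep=6pt}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Md}{\mathcal M(\Rd;\Rd)}
\newcommand{\AEd}{\textbf{\upshape\AE}(\Rd)}
\newcommand{\Fd}{\mathbf{F_1}(\Rd)}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\weakstar}{\overset{*}{\rightharpoonup}}
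\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\title[Stability and the Monge-Kantorovich tangent bundle]{A short proof of the
stability theorem for the Monge-Kantorovich tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Arroyo-Rabasa,
Aussedat and Bouchitt\'e for the Monge-Kantorovich tangent bundle $T_\mu$ of a Radon
measure $\mu$ on $\Rd$. The theorem states that the first-order defect of the
displacement $(\mathrm{id}+h\sigma)_\sharp\mu$, tested on $1$-Lipschitz functions,
tends to twice the $L^1_\mu$ norm of the normal part of $\sigma$, and that Lipschitz
functions are differentiable along $T_\mu$ almost everywhere. The original proof
decomposes normal currents into curves. Ours uses no decomposition of the measure into
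curves and no differentiation theorem. The upper bound comes from averaging a function
over a short segment, differentiability from maximizing it over a short segment, and
the lower bound from reflecting an optimal flow across $T_\mu$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singular measure $\mu$ on $\Rd$ may be concentrated on the set where a Lipschitz
function is not differentiable. There are two ways to recover a first-order calculus
in this situation. The weak one, due to Bouchitt\'e, Champion and Jimenez \cite{BCJ},
projects gradients of smooth functions onto a bundle $T_\mu(x)$, chosen so that the
projections pass to weak limits. The pointwise one, due to Alberti and Marchese
\cite{AM}, decomposes parts of $\mu$ into one-dimensional rectifiable measures. It
produces the largest bundle along which all Lipschitz functions are differentiable
$\mu$-a.e. Alberti, Bate and Marchese \cite{ABM} deduced weak continuity from the
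pointwise theory and observed that the two bundles coincide.

Recently, Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite{AAB} proved pointwise
differentiability along $T_\mu$ independently of \cite{AM}, together with an exact
formula for the behavior of the Monge-Kantorovich (MK) distance under small
displacements of $\mu$. The purpose of this paper is to give an elementary proof of
their theorem.

\medskip
\paragraph{\bf The bundle and the stability theorem}
A field $\sigma\in(L^1_\mu)^d$ is tangent when $\dv(\sigma\mu)$ lies in the
Arens-Eells space $\AEd$. This condition turns out to be pointwise: it reads
$\sigma(x)\in T_\mu(x)$ $\mu$-a.e. Every field therefore splits into tangential and
normal parts, $\sigma=\sigma_T+\sigma_N$, and every Lipschitz function $u$ has a weak
tangential gradient $\nabla_\mu u$. The main theorem of \cite{AAB} (Theorem~4.1 there,
and Theorem~\ref{main} below) asserts that
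\begin{equation}\label{intro1}
 \lim_{h\to0^+}\ \sup_{u\in C^1\cap\Lip_1}\int\Big(\frac{u(x+h\sigma)-u(x)}{h}
 -\pair{\nabla u,\sigma}\Big)\,d\mu\ =\ 2\int|\sigma_N|\,d\mu ,
\end{equation}
and that, for every Lipschitz $u$ and $\mu$-a.e.\ $x$,
\begin{equation}\label{intro2}
 u(x+v)=u(x)+\pair{\nabla_\mu u(x),v}+o(|v|)\qquad\text{as }T_\mu(x)\ni v\to0 .
\end{equation}
In \cite{AAB}, the upper bound in \eqref{intro1} and the expansion \eqref{intro2} are
obtained by approximating $\sigma_T\mu$ by normal currents, decomposing these into
curves by Smirnov's theorem \cite{Smi}, and integrating estimates proved on each curve.
The lower bound uses Moreau-Fenchel duality, a relaxation argument producing functions
with prescribed normal gradient, and a pointwise convex minimization.

\medskip
\paragraph{\bf Main results}
We replace all of these steps by three short lemmas. The first two apply the weak
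continuity of $\nabla_\mu$ to a modification of $u$ along a fixed vector $e$.
\begin{enumerate}
\item \emph{Average.} A difference quotient of $u$ in the direction $e$ is the
derivative in the direction $e$ of an average of translates of $u$. This gives the
upper bound in \eqref{intro1} (Lemma~\ref{average}).
\item \emph{Maximum.} Near any point where the upper Dini derivative of $u$ in the
direction $e$ exceeds $a$, the function $\max_{0\le t\le h}(u(x+te)-at)$ grows at rate
at least $a$ in that direction. This gives \eqref{intro2} (Lemma~\ref{maximum}).
\item \emph{Reflection.} Reflecting a vector measure across $T_\mu$ preserves its mass.
Hence the Kantorovich-Rubinstein norm of $f\pm\dv(\sigma_N\mu)$, for $f\in\AEd$, does
not depend on the sign. This gives the lower bound in \eqref{intro1}, with its factor
$2$ (Lemma~\ref{reflection}).
\end{enumerate}
Beyond basic measure theory and mollification, the proof needs only the Hahn-Banach
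theorem, the Riesz representation theorem and weak-star compactness.

Sections~\ref{sec:prel} and~\ref{sec:bundle} contain known material from
\cite{BCJ,AAB}. We prove it in full, so that no lemma is imported from those papers.
Theorem~\ref{main} is proved in Section~\ref{sec:main}. Section~\ref{sec:converse} is a
complement: it derives from the reflection lemma the converse statement on
non-differentiability.

The three lemmas have classical antecedents. The average is Steklov's. The maximum is a
short-range, directional version of the envelope in F.~Riesz's rising sun lemma
\cite{Riesz}. Related suprema define the width functions of \cite[Lemma~4.12]{AM},
which serve there to prove non-differentiability. The reflection lemma combines
Beckmann's flow formulation \cite{Beck} with the observation behind the projection
theorem \cite[Theorem~3.5]{AAB}; see \cite{CK} for another use of such pointwise
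projections. What we believe to be new is the use of these devices to pass directly
from weak continuity to \eqref{intro1} and \eqref{intro2}.

\section{Preliminaries}\label{sec:prel}

Throughout, $\mu$ is a nonnegative Radon measure on $\Rd$, possibly of infinite mass,
and elements of $L^p_\mu$ are represented by Borel functions. We write
$\D=C_c^\infty(\Rd)$, and $\Lip_1$ for the real functions on $\Rd$ with Lipschitz
constant $\Lip(u)\le1$. The space $\Md$ of finite vector measures carries the total
variation norm $\|\cdot\|$. For Lipschitz functions, $u_n\weakstar u$ means that
$u_n\to u$ pointwise and $\sup_n\Lip(u_n)<\infty$. The convergence is then locally
uniform. Mollifiers are nonnegative, so they do not increase Lipschitz constants.

\subsection{The Arens-Eells space}
We adopt the definition of \cite[Definition~2.4]{AAB}.

\begin{definition}
$\AEd$ is the vector space of distributions $f$ such that $\pair{f,\varphi_n}\to0$
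whenever $\varphi_n\in\D$ and $\varphi_n\weakstar c$ for some constant $c$. We set
$\Fd:=\{\lambda\in\Md:\dv\lambda\in\AEd\}$.
\end{definition}

For an arbitrary distribution $f$, put
\[
 \|f\|_{\KR}:=\sup\{\pair{f,\varphi}:\varphi\in\D\cap\Lip_1\}\in[0,\infty].
\]
On $\AEd$ this is the usual Kantorovich-Rubinstein norm. It is lower semicontinuous
under convergence of distributions, and $\|\dv\lambda\|_{\KR}\le\|\lambda\|$ for every
$\lambda\in\Md$.

\subsection{Transport measures}

\begin{lemma}[Beckmann's formula]\label{beckmann}
If $\|f\|_{\KR}<\infty$, there is $\lambda\in\Md$ with $\dv\lambda=f$ and
$\|\lambda\|=\|f\|_{\KR}$.
\end{lemma}

\begin{proof}
The map $\nabla\varphi\mapsto-\pair{f,\varphi}$, $\varphi\in\D$, is a linear form of
norm $\|f\|_{\KR}$ on a subspace of the continuous vector fields vanishing at infinity.
Extend it by Hahn-Banach and represent the extension by a measure.
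\end{proof}

\begin{lemma}[Locality]\label{locality}
Let $\lambda\in\Fd$ and $\theta\in L^1_{|\lambda|}$. If $u_n\in C^1$ and
$u_n\weakstar c$ for a constant $c$, then $\int\theta\,\nabla u_n\cdot d\lambda\to0$.
In particular, $\theta\lambda\in\Fd$.
\end{lemma}

\begin{proof}
Subtracting $c$, we assume $c=0$. The gradients are uniformly bounded, so by density we
may take $\theta\in\D$. We may also take $u_n$ smooth, by mollifying it at a scale so
small that $u_n$ changes by at most $1/n$ on $\Rd$, and $\nabla u_n$ by at most $1/n$
on $\spt\theta$. Then $\theta u_n\in\D$ and $\theta u_n\weakstar0$, whence
\[
 \int\theta\,\nabla u_n\cdot d\lambda
 =-\pair{\dv\lambda,\theta u_n}-\int u_n\nabla\theta\cdot d\lambda\ \to\ 0.\qedhere
\]
\end{proof}

\section{The MK tangent bundle to a measure}\label{sec:bundle}

\subsection{Construction}
The space of tangent fields is
\[
 \T_\mu:=\{\sigma\in(L^1_\mu)^d:\sigma\mu\in\Fd\}.
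\]
It is closed in $(L^1_\mu)^d$, because
$|\pair{\dv(\sigma\mu),\varphi}|\le\Lip(\varphi)\int|\sigma|\,d\mu$. By
Lemma~\ref{locality}, it is stable under multiplication by indicators of Borel sets.
The next statement is thus a case of a theorem of Hiai and Umegaki \cite{HU}.

\begin{proposition}\label{bundle}
There is a Borel family of linear subspaces $T_\mu(x)\subset\Rd$ such that, for
$\sigma\in(L^1_\mu)^d$,
\[
 \sigma\in\T_\mu\quad\iff\quad\sigma(x)\in T_\mu(x)\ \ \mu\text{-a.e.}
\]
\end{proposition}

\begin{proof}
Let $(\sigma_k)$ be dense in $\T_\mu$ and set
$T_\mu(x):=\operatorname{span}\{\sigma_k(x):k\ge1\}$. The orthogonal projection onto
$T_\mu(x)$ is Borel in $x$, by Gram-Schmidt. Each $\sigma\in\T_\mu$ is an a.e.\ limit
of fields $\sigma_k$, so it is a section of $T_\mu$. Conversely, let
$\zeta\in(L^\infty_\mu)^d$ annihilate $\T_\mu$. Then
$\int_B\pair{\zeta,\sigma_k}\,d\mu=0$ for all $k$ and all Borel sets $B$, so
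$\zeta(x)\perp T_\mu(x)$ a.e. Thus $\zeta$ annihilates every integrable section of
$T_\mu$. By Hahn-Banach, these sections belong to $\T_\mu$.
\end{proof}

This equivalence determines $T_\mu$ up to a $\mu$-null set. We denote by $P_\mu(x)$
and $P_\mu^\perp(x)$ the orthogonal projections onto $T_\mu(x)$ and $T_\mu(x)^\perp$,
and set $\sigma_T:=P_\mu\sigma$, $\sigma_N:=P_\mu^\perp\sigma$.

\subsection{The weak tangential gradient}

\begin{proposition}\label{gradient}
For each Lipschitz function $u$ there is a unique $\nabla_\mu u\in(L^\infty_\mu)^d$
such that $P_\mu\nabla u_n\weakstar\nabla_\mu u$ in $(L^\infty_\mu)^d$ whenever
$u_n\in C^1$ and $u_n\weakstar u$. It is linear in $u$, and
$|\nabla_\mu u|\le\Lip(u)$ $\mu$-a.e.
\end{proposition}

\begin{proof}
By weak-star compactness, there are mollifications $v_n\weakstar u$ of $u$ such that
$P_\mu\nabla v_n$ has a weak-star limit. Call it $\nabla_\mu u$; it is bounded by
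$\Lip(u)$. If $u_n\in C^1$, $u_n\weakstar u$ and $\sigma\in(L^1_\mu)^d$, then
Lemma~\ref{locality} with $\lambda=\sigma_T\mu$ and $\theta=1$ gives
\[
 \int\pair{P_\mu\nabla(u_n-v_n),\sigma}\,d\mu
 =\int\pair{\nabla(u_n-v_n),\sigma_T}\,d\mu\ \to\ 0 .
\]
So $P_\mu\nabla u_n$ has the same limit. Uniqueness and linearity follow.
\end{proof}

We shall use the following consequence. Let $u_n\in C^1$ satisfy $\Lip(u_n)\le L$ and
$u_n\to u$ pointwise. For every $e\in\Rd$ we have
$\pair{\nabla u_n,e}\le\pair{P_\mu\nabla u_n,e}+L|P_\mu^\perp e|$. Hence, for every
Borel set $B$ of finite measure,
\begin{equation}\label{key}
 \limsup_{n\to\infty}\int_B\pair{\nabla u_n,e}\,d\mu\ \le\
 \int_B\big(\pair{\nabla_\mu u,e}+L\,|P_\mu^\perp e|\big)\,d\mu .
\end{equation}

\section{Stability of the MK distance}\label{sec:main}

\subsection{Statements}
For $h>0$, $\sigma\in(L^1_\mu)^d$ and $u\in C^1$, let
\begin{align*}
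 \Delta_h^\sigma(u)(x)&:=\frac{u(x+h\sigma(x))-u(x)}{h}-\pair{\nabla u(x),\sigma(x)},\\
 F_h(\mu,\sigma)&:=\sup_{u\in C^1\cap\Lip_1}\int\Delta_h^\sigma(u)\,d\mu .
\end{align*}

\begin{theorem}[{\cite[Theorem~4.1]{AAB}}]\label{main}
The following hold for every nonnegative Radon measure $\mu$ on $\Rd$.
\begin{enumerate}
\item\label{m1} For all $\sigma\in(L^1_\mu)^d$,
\[
 \lim_{h\to0^+}F_h(\mu,\sigma)=2\int|\sigma_N|\,d\mu .
\]
In particular, $F_h(\mu,\sigma)\to0$ if and only if $\sigma\in\T_\mu$.
\item\label{m2} If $\sigma\in\T_\mu$ and $u$ is Lipschitz, then, as $h\to0$,
\[
 \frac{u(x+h\sigma(x))-u(x)}{h}\ \to\ \pair{\nabla_\mu u(x),\sigma(x)}
 \qquad\mu\text{-a.e.\ and in }L^1_\mu .
\]
\item\label{m3} If $u$ is Lipschitz, then for $\mu$-a.e.\ $x$,
\[
 u(x+v)=u(x)+\pair{\nabla_\mu u(x),v}+o(|v|)\qquad\text{as }T_\mu(x)\ni v\to0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Preliminary results}

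\begin{lemma}[Average]\label{average}
If $e\in\Rd$ and $B$ is a Borel set of finite measure, then
\[
 \limsup_{h\to0^+}F_h(\mu,e\one_B)\ \le\ 2\int_B|P_\mu^\perp e|\,d\mu .
\]
\end{lemma}

\begin{proof}
Take any $h_n\to0^+$ and any $u_n\in C^1\cap\Lip_1$, and set
\[
 w_n(x):=\int_0^1\big(u_n(x+sh_ne)-u_n(x)\big)\,ds .
\]
Then $w_n\in C^1$, $\Lip(w_n)\le2$ and $|w_n|\le h_n|e|$. By the fundamental theorem
of calculus, $\pair{\nabla w_n,e}=\Delta_{h_n}^e(u_n)$. Applying \eqref{key} to
$w_n\to0$, with $L=2$, we get
$\limsup_n\int_B\Delta_{h_n}^e(u_n)\,d\mu\le2\int_B|P_\mu^\perp e|\,d\mu$. Since the
sequences $(h_n)$ and $(u_n)$ are arbitrary, this is the claim.
\end{proof}

\begin{lemma}[Maximum]\label{maximum}
If $\Lip(u)\le L$ and $e\in\Rd$, then for $\mu$-a.e.\ $x$,
\[
 D_e^+u(x):=\limsup_{t\to0^+}\frac{u(x+te)-u(x)}{t}\ \le\
 \pair{\nabla_\mu u(x),e}+L\,|P_\mu^\perp(x)e| .
\]
\end{lemma}

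\begin{proof}
Both sides are Borel functions of $x$. If the claim fails, there are a rational $a$
and a compact set $K$ with $\mu(K)>0$ such that
\begin{equation}\label{bad}
 D_e^+u\ >\ a\ >\ \pair{\nabla_\mu u,e}+L\,|P_\mu^\perp e|\qquad\text{on }K .
\end{equation}
Put $M:=L|e|+|a|$ and, for $h>0$,
\[
 u_h(x):=\max_{0\le t\le h}\big(u(x+te)-at\big).
\]
Then $\Lip(u_h)\le L$ and $0\le u_h-u\le Mh$. The first inequality in \eqref{bad}
gives $u_h>u$ on $K$. So the open set $U:=\{u_h-u>M\delta\}$ contains $K$ for some
$\delta>0$, depending on $h$.

Let $x\in U$ and let $t$ attain the maximum defining $u_h(x)$. Since
$M\delta<u_h(x)-u(x)\le Mt$, we have $t>\delta$. For $0\le s\le\delta$, the value
$t-s$ is therefore admissible in the maximum defining $u_h(x+se)$, and
\begin{equation}\label{growth}
 u_h(x+se)\ \ge\ u(x+te)-a(t-s)\ =\ u_h(x)+as .
\end{equation}
Let $v_h$ be a mollification of $u_h$ at a scale smaller than both $h$ and the distance
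from $K$ to $\Rd\setminus U$. Then $v_h$ satisfies $v_h(x+se)\ge v_h(x)+as$ for
$x\in K$ and $0\le s\le\delta$, by \eqref{growth}. Hence $\pair{\nabla v_h,e}\ge a$ on
$K$. Moreover $\Lip(v_h)\le L$, and $v_h\to u$ uniformly as $h\to0$. Now \eqref{key}
yields
\[
 a\,\mu(K)\ \le\ \int_K\big(\pair{\nabla_\mu u,e}+L\,|P_\mu^\perp e|\big)\,d\mu ,
\]
which contradicts the second inequality in \eqref{bad}.
\end{proof}

\begin{lemma}[Reflection]\label{reflection}
Let $f\in\AEd$, $\sigma\in(L^1_\mu)^d$ and $g:=\dv(\sigma_N\mu)$. Then
\[
 \|f+g\|_{\KR}\ =\ \|f-g\|_{\KR}\ \ge\ \int|\sigma_N|\,d\mu .
\]
\end{lemma}

\begin{proof}
Since $\sigma$ may be replaced by $-\sigma$, it suffices to bound $\|f-g\|_{\KR}$ and
$\int|\sigma_N|\,d\mu$ by $\|f+g\|_{\KR}$, which we may assume finite.
Lemma~\ref{beckmann} gives $\lambda\in\Md$ with $\dv\lambda=f+g$ and
$\|\lambda\|=\|f+g\|_{\KR}$. Write $\lambda=w\mu+\lambda^s$ with $\lambda^s\perp\mu$.

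The measure $\lambda-\sigma_N\mu$ has divergence $f$, so it lies in $\Fd$. Multiply it
by the indicator of a Borel set which carries $\mu$ and is $|\lambda^s|$-null. By
Lemma~\ref{locality}, we obtain $w-\sigma_N\in\T_\mu$, that is, $w_N=\sigma_N$ a.e.
Consequently $|\sigma_N|\le|w|=|w-2\sigma_N|$ a.e., and
\[
 \int|\sigma_N|\,d\mu\ \le\ \|\lambda\|\ =\ \|\lambda-2\sigma_N\mu\| .
\]
As $\dv(\lambda-2\sigma_N\mu)=f-g$, we also get $\|f-g\|_{\KR}\le\|\lambda\|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of assertion \ref{m1}]
{\bf Step 1: upper bound.} Suppose first that $\sigma=\sum_je_j\one_{B_j}$, a finite
sum with disjoint sets $B_j$ of finite measure. Then
$F_h(\mu,\sigma)\le\sum_jF_h(\mu,e_j\one_{B_j})$, so Lemma~\ref{average} gives
\[
 \limsup_{h\to0^+}F_h(\mu,\sigma)\ \le\ 2\int|\sigma_N|\,d\mu .
\]
For $u\in C^1\cap\Lip_1$ we have
$|\Delta_h^\sigma(u)-\Delta_h^\tau(u)|\le2|\sigma-\tau|$. Both sides of the inequality
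are therefore $2$-Lipschitz in $\sigma\in(L^1_\mu)^d$, and it extends to all $\sigma$
by density.

\medskip\noindent
{\bf Step 2: lower bound.} Let
$D_h^\sigma\mu=h^{-1}((\mathrm{id}+h\sigma)_\sharp\mu-\mu)$ be the distribution
defined by
\[
 \pair{D_h^\sigma\mu,\varphi}:=\int\frac{\varphi(x+h\sigma(x))-\varphi(x)}{h}\,d\mu .
\]
The integrand is bounded by $\Lip(\varphi)|\sigma|$. Dominated convergence thus shows
that $D_h^\sigma\mu\in\AEd$, and that $D_h^\sigma\mu\to-\dv(\sigma\mu)$ in $\D'$ as
$h\to0$. Set
\begin{equation}\label{fhg}
 f_h:=D_h^\sigma\mu+\dv(\sigma_T\mu)\in\AEd,\qquad g:=\dv(\sigma_N\mu).
\end{equation}
Then $f_h\to-g$ in $\D'$, and
$\pair{f_h+g,\varphi}=\int\Delta_h^\sigma(\varphi)\,d\mu$ for $\varphi\in\D$. By
Lemma~\ref{reflection},
\[
 F_h(\mu,\sigma)\ \ge\ \|f_h+g\|_{\KR}\ =\ \|f_h-g\|_{\KR}.
\]
Since $f_h-g\to-2g$ in $\D'$, lower semicontinuity and Lemma~\ref{reflection} with
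$f=0$ give
\[
 \liminf_{h\to0^+}F_h(\mu,\sigma)\ \ge\ 2\|g\|_{\KR}\ \ge\ 2\int|\sigma_N|\,d\mu .
\]
The limit vanishes exactly when $\sigma\in\T_\mu$, by Proposition~\ref{bundle}.
\end{proof}

\begin{proof}[Proof of assertions \ref{m2} and \ref{m3}]
Let $L:=\Lip(u)$. At $\mu$-a.e.\ $x$ we have $|\nabla_\mu u(x)|\le L$, and the
inequality of Lemma~\ref{maximum} holds for both $u$ and $-u$ and for all
$e\in\mathbb Q^d$. Fix such an $x$. The functions
\[
 R_t(e):=\Big|\frac{u(x+te)-u(x)}{t}-\pair{\nabla_\mu u(x),e}\Big|
 -L\,|P_\mu^\perp(x)e|,\qquad t>0,
\]
are $3L$-Lipschitz in $e$, and $\limsup_{t\to0^+}R_t(e)\le0$ for $e\in\mathbb Q^d$.
Covering the unit sphere by finitely many small balls with rational centers, we find
$\limsup_{t\to0^+}\sup_{|e|=1}R_t(e)\le0$. With $t=|v|$ and $e=v/|v|$, this reads
\begin{equation}\label{expansion}
 |u(x+v)-u(x)-\pair{\nabla_\mu u(x),v}|\ \le\ L\,|P_\mu^\perp(x)v|+o(|v|)
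 \qquad\text{as }v\to0 .
\end{equation}
Restricting to $v\in T_\mu(x)$ proves \ref{m3}. Taking $v=h\sigma(x)$ proves the
a.e.\ convergence in \ref{m2}. Convergence in $L^1_\mu$ follows, because the quotients
are dominated by $L|\sigma|$.
\end{proof}

\begin{remark}
For the Lebesgue measure, integration by parts shows that smooth compactly supported
fields are tangent, so $T_\mu=\Rd$. Assertion \ref{m3} is then Rademacher's theorem,
whose one-dimensional case has not been used above.
\end{remark}

\section{The differentiability bundle}\label{sec:converse}

The reflection lemma also shows that assertion \ref{m2} fails for every non-tangent
field. This is known from \cite[Theorem~1.1]{AM} and \cite[Proposition~5.4]{AAB}. As
in the latter, we make difference quotients alternate along a sequence of scales.

\begin{proposition}\label{nodiff}
Let $\sigma\in(L^1_\mu)^d$ and $0<r<\int|\sigma_N|\,d\mu$. There is $u\in\Lip_1$ such
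that $\int_E|\sigma_N|\,d\mu\ge r$, where $E$ is the set of points $x$ at which
$h^{-1}(u(x+h\sigma(x))-u(x))$ has no limit as $h\to0^+$.
\end{proposition}

\begin{proof}
With $f_h$ and $g$ as in \eqref{fhg}, we construct $h_n\in(0,1/n)$ and
$\varphi_n\in\D\cap\Lip_1$ such that
\begin{equation}\label{alternate}
 (-1)^i\pair{f_{h_i},\varphi_n}>r\quad(1\le i\le n),\qquad
 (-1)^n\pair{g,\varphi_n}>r .
\end{equation}
Since $\|g\|_{\KR}>r$, we can choose $\varphi_0$. Given $\varphi_{n-1}$, the
convergence $f_h\to-g$ provides $h_n$ with $(-1)^n\pair{f_{h_n},\varphi_{n-1}}>r$.
The convex set
\[
 C:=\big\{\big(\pair{f_{h_1},\varphi},\dots,\pair{f_{h_n},\varphi},
 \pair{g,\varphi}\big):\varphi\in\D\cap\Lip_1\big\}\subset\R^{n+1}
\]
has support function $(c,t)\mapsto\|\sum_ic_if_{h_i}+tg\|_{\KR}$, which is even in $t$
by Lemma~\ref{reflection}. So $\overline C$ is invariant under a change of sign of the
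last coordinate. Apply this symmetry to the point given by $\varphi_{n-1}$. Any point
of $C$ close enough to the image gives a function $\varphi_n$ satisfying
\eqref{alternate}.

Along a subsequence, $\varphi_n-\varphi_n(0)\weakstar u\in\Lip_1$. Set
\[
 q_h(x):=\frac{u(x+h\sigma(x))-u(x)}{h}-\pair{\nabla_\mu u(x),\sigma(x)} .
\]
Letting $n\to\infty$ in \eqref{alternate}, by dominated convergence and
Proposition~\ref{gradient}, gives $(-1)^i\int q_{h_i}\,d\mu\ge r$ for all $i$. We have
$|q_h|\le2|\sigma|$, and $\limsup_{h\to0^+}|q_h|\le|\sigma_N|$ a.e.\ by
\eqref{expansion}. Fatou's lemma now yields
\[
 2r\ \le\ \int\limsup_{i\to\infty}\,(q_{h_{2i}}-q_{h_{2i+1}})\,d\mu
 \ \le\ 2\int_E|\sigma_N|\,d\mu .\qedhere
\]
\end{proof}

We thus recover both characterizations of tangent fields given in \cite{AAB}.

\begin{corollary}
For $\sigma\in(L^1_\mu)^d$, the following are equivalent:
\begin{enumerate}
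\item\label{c1} $\sigma\in\T_\mu$;
\item\label{c2} $D_h^\sigma\mu$ converges in the norm of $\AEd$ as $h\to0^+$;
\item\label{c3} every Lipschitz function has a derivative in the direction $\sigma(x)$
at $\mu$-a.e.\ $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\|D_h^\sigma\mu+\dv(\sigma\mu)\|_{\KR}\le F_h(\mu,\sigma)$, Theorem~\ref{main}
shows that \ref{c1} implies \ref{c2} and \ref{c3}. If \ref{c2} holds, the limit is the
distributional limit $-\dv(\sigma\mu)$, which therefore lies in $\AEd$. If \ref{c3}
holds, then $\sigma_N=0$ a.e.\ by Proposition~\ref{nodiff}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABM}
G.~Alberti, D.~Bate and A.~Marchese,
\emph{On the closability of differential operators},
J. Funct. Anal. \textbf{289} (2025), 111029.

\bibitem{AM}
G.~Alberti and A.~Marchese,
\emph{On the differentiability of Lipschitz functions with respect to measures in the
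Euclidean space},
Geom. Funct. Anal. \textbf{26} (2016), 1--66.

\bibitem{AAB}
A.~Arroyo-Rabasa, A.~Aussedat and G.~Bouchitt\'e,
\emph{The Monge-Kantorovich tangent bundle to a measure},
arXiv:2609.29401 (2026).

\bibitem{Beck}
M.~Beckmann,
\emph{A continuous model of transportation},
Econometrica \textbf{20} (1952), 643--660.

\bibitem{BCJ}
G.~Bouchitt\'e, T.~Champion and C.~Jimenez,
\emph{Completion of the space of measures in the Kantorovich norm},
Riv. Mat. Univ. Parma (7) \textbf{4*} (2005), 127--139.

\bibitem{CK}
M.~C\'uth and O.~F.~K.~Kalenda,
\emph{Lipschitz-free spaces over separable Banach spaces and their complementability
in the bidual},
arXiv:2610.21818 (2026).

\bibitem{HU}
F.~Hiai and H.~Umegaki,
\emph{Integrals, conditional expectations, and martingales of multivalued functions},
J. Multivariate Anal. \textbf{7} (1977), 149--182.

\bibitem{Riesz}
F.~Riesz,
\emph{Sur un th\'eor\`eme de maximum de MM.~Hardy et Littlewood},
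J. London Math. Soc. \textbf{7} (1932), 10--13.

\bibitem{Smi}
S.~K.~Smirnov,
\emph{Decomposition of solenoidal vector charges into elementary solenoids, and the
structure of normal one-dimensional flows},
Algebra i Analiz \textbf{5} (1993), 206--238.

\end{thebibliography}

\end{document}
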